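\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathrm{e}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OP}{\mathcal{O}_{\mathbb{P}}}
\newcommand{\Fgap}{F^{\mathrm{gap}}_\beta}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of universality for the halting time\\ of the Toda algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deift and Trogdon showed that the time needed by the Toda algorithm to find the top
eigenvalue of an $N\times N$ random matrix has a universal limit law when the tolerance
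is at most $N^{-5/3-\sigma/2}$. We deduce their theorem, for every tolerance
$o(N^{-7/6})$, from one elementary two-sided bound on the halting time. The only
probabilistic inputs are the limit laws of finitely many eigenvalues and eigenvector
entries at the edge. A variant of the bound, together with rigidity and delocalization,
lowers the exponent to its optimal value $2/3$.
\end{abstract}

\section{Introduction}

In the experiments of Pfrang, Deift and Menon \cite{PDM}, the running time of an
eigenvalue algorithm on a large random matrix, once centered and scaled, had a histogram
that did not depend on the law of the entries. The same behavior was then observed for
many other algorithms \cite{DMOT}. Deift and Trogdon \cite{DT} turned one case into a
theorem: the time at which the Toda flow decouples the first row of the matrix is
asymptotically distributed like the inverse of the gap between the two largest
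eigenvalues. They carried their method over to the QR algorithm and the power methods in
\cite{DT2}, and the subject is treated at length in the monograph \cite{DDTT}.

This paper gives a much shorter proof of the theorem of
\cite{DT}.\footnote{Comparisons and numbered references are to the arXiv version of
\cite{DT}. We have not had access to the text of \cite{DDTT}.}
Section~\ref{s:main} states the results, and Section~\ref{s:rmt} quotes the two limit
theorems that we use. The proof consists of a deterministic part (Section~\ref{s:toda})
and a probabilistic part (Section~\ref{s:prob}). Section~\ref{s:larger}, on which the
proof does not depend, answers a question from \cite{DT} about larger tolerances.
The generalized Wigner ensembles (WEs) and invariant ensembles (IEs) are those of
\cite{DT}; their definitions are recalled in Appendix~\ref{s:ens}.

\subsection{Main result}\label{s:main}

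Let $H$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$)
matrix with eigenvalues $\lambda_1\le\dots\le\lambda_N$. The Toda flow is
\begin{equation}\label{e:toda}
\dot X=XB-BX,\qquad B=X_--(X_-)^*,\qquad X(0)=H,
\end{equation}
where $X_-$ keeps the entries of $X$ strictly below the diagonal. For a tolerance
$\epsilon>0$, the halting time, written $T^{(1)}$ in \cite{DT}, is
\[
T=\inf\{t\ge0: E(t)\le\epsilon^2\},\qquad E(t)=\sum_{k=2}^N|X_{1k}(t)|^2 .
\]
Throughout we set
\[
g=\lambda_N-\lambda_{N-1},\qquad L=\log\epsilon^{-1}-\tfrac23\log N .
\]
Each WE or IE has a constant $\kappa>0$ such that
\begin{equation}\label{e:F}
\Fgap(t)=\lim_{N\to\infty}\Prob\left(\frac1{\kappa N^{2/3}g}\le t\right),\qquad t\ge 0,
\end{equation}
is a continuous distribution function depending only on $\beta$; see
Section~\ref{s:rmt}.\footnote{In \cite{DT} this constant is written
$c_V^{2/3}2^{-2/3}$. A different unit of length for the limiting gap multiplies $\kappa$
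by a fixed number. This changes \eqref{e:F} and \eqref{e:law} in the same way, so the
convention plays no role.}
We write $Y_N=\OP(a_N)$ if
$\lim_{K\to\infty}\liminf_{N\to\infty}\Prob(|Y_N|\le Ka_N)=1$. This allows $Y_N$ to be
undefined on an event whose probability tends to zero.

\begin{theorem}[Universality of the halting time]\label{t:main}
Let $H$ be drawn from a real or complex WE or IE, and let $\epsilon=\epsilon_N>0$
satisfy $N^{7/6}\epsilon\to0$. Then $gT=L+\OP(1)$, and for every $t\ge0$
\begin{equation}\label{e:law}
\lim_{N\to\infty}\Prob\left(
\frac{T}{\kappa N^{2/3}\left(\log\epsilon^{-1}-\frac23\log N\right)}\le t\right)=\Fgap(t).
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{DT}, which asserts \eqref{e:law} in the scaling region
$\epsilon\le N^{-5/3-\sigma/2}$, with $0<\sigma<1$ fixed. The companion statement
\cite[Proposition 1.1]{DT} comes out of the same argument. In it, $b$ is the right
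endpoint of the limiting spectrum.

\begin{proposition}[Accuracy at the halting time]\label{p:err}
Under the hypotheses of Theorem~\ref{t:main}, the following limits hold in probability:
\[
\epsilon^{-1}|\lambda_N-X_{11}(T)|\to0,\qquad
\epsilon^{-1}\min_{j<N}|\lambda_j-X_{11}(T)|\to\infty,\qquad
\epsilon^{-1}|b-X_{11}(T)|\to\infty .
\]
\end{proposition}

A footnote to \cite[Definition 1.1]{DT} asks whether the exponent $5/3$ can be lowered
to $2/3$. It can.

\begin{theorem}[A larger scaling region]\label{t:larger}
Fix $\sigma>0$. For any real or complex WE or IE, \eqref{e:law} holds whenever
$0<\epsilon\le N^{-2/3-\sigma}$.
\end{theorem}

No smaller exponent is possible, since $L<0$ when $\epsilon>N^{-2/3}$.

\paragraph{Relation to earlier work.}
We take two things from \cite{DT}. One is the observation that Moser's solution of the
flow \cite{Moser} makes $E(t)$ a variance. The other is the idea of cutting the spectrum
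at a fixed multiple of $g$ below $\lambda_N$; cuts of this kind are also familiar from
the analysis of the power method \cite{KW}. Bounding a running time through the top two
eigenvalues, and then averaging over an ensemble, goes back at least to Kostlan
\cite{Kostlan}. No result of \cite{DT} is assumed below.

The proof in \cite{DT} splits $E$ into two parts, confines $T$ to a window, bounds the
derivative of the main part on that window, and passes through two successive
approximations of $T$. It needs rigidity of all the eigenvalues, delocalization of all
the eigenvectors, a lower bound on $\lambda_{N-1}-\lambda_{N-2}$, and four linked
parameters. Our proof of Theorem~\ref{t:main} replaces all of this by evaluating $E$ at
two times. One explicit time gives the upper bound on $T$. The time $T$ itself gives the
lower bound, because a variance as small as $\epsilon^2$ forces most of the mass onto
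$\lambda_N$. The longer argument also locates $T$ to within $o(N^{2/3})$ in probability
\cite[Lemma 3.1]{DT}. The limit law does not need that precision, and we do not
reprove it.

\subsection{Results from random matrix theory}\label{s:rmt}

Choose orthonormal eigenvectors $u_1,\dots,u_N$ of $H$ for $\lambda_1,\dots,\lambda_N$,
and let $w_j=|e_1^*u_j|^2$, so that $\sum_jw_j=1$. The next two theorems are the ones
that \cite{DT} applies to the top three indices. They were proved for any fixed number
of indices, and we use them in that form.

\begin{theorem}[Edge eigenvalues, {\cite[Corollary 2.2 and Theorem 2.7]{BEY}}]\label{t:val}
For each WE or IE there is $\kappa>0$ such that, for every fixed $k$,
\[
\kappa N^{2/3}(b-\lambda_N,\dots,b-\lambda_{N-k+1})\to(\Lambda_1,\dots,\Lambda_k)
\]
in distribution. Here $-\Lambda_1\ge-\Lambda_2\ge\cdots$ is the Airy point process,
that is, the edge limit of GOE ($\beta=1$) or GUE ($\beta=2$).
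\end{theorem}

These two point processes have locally bounded correlation functions; explicit formulas
are in \cite[Section 1]{Sosh}. A bounded interval therefore contains finitely many
points, so $\Lambda_k\to\infty$ almost surely. Since points in $\mathbb R$ and lines in
$\mathbb R^2$ are null sets, neither $\Lambda_1$ nor $\Lambda_2-\Lambda_1$ has an atom.
In particular $\Lambda_2>\Lambda_1$ almost surely, and \eqref{e:F} holds with the
continuous function $\Fgap(t)=\Prob((\Lambda_2-\Lambda_1)^{-1}\le t)$.

\begin{theorem}[Edge eigenvectors]\label{t:vec}
For each WE or IE and every fixed $k\ge0$, $Nw_{N-k}$ converges in distribution to
$|Z|^2$, where $Z$ is a standard real ($\beta=1$) or complex ($\beta=2$) Gaussian.
\end{theorem}

For WEs this is contained in \cite[Theorem 1.2]{BY}. For IEs each eigenvector is, up to
a phase, uniform on the sphere. Thus $w_j$ has the law of $|Z_1|^2/\sum_{i\le N}|Z_i|^2$,
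with $Z_i$ independent copies of $Z$, and the law of large numbers applies.

\section{Deterministic estimates for the Toda algorithm}\label{s:toda}

In this section $H$ is any real symmetric or Hermitian matrix of size $N\ge2$. We begin
with the known solution of the flow \cite{Moser,DT}, and include its proof.

\begin{lemma}\label{l:moser}
$X_{11}(t)$ and $E(t)$ are the mean and the variance of the probability measure
\[
\sum_{j}p_j(t)\,\delta_{\lambda_j},\qquad
p_j(t)=\frac{w_j\E^{2\lambda_jt}}{\sum_iw_i\E^{2\lambda_it}}.
\]
\end{lemma}

\begin{proof}
Solve $\dot U=-BU$ with $U(0)=[u_1,\dots,u_N]$. Since $B^*=-B$, the matrix $U$ stays
unitary, and \eqref{e:toda} shows that $U^*XU$ is constant. So $X=UDU^*$ with
$D=\diag(\lambda_1,\dots,\lambda_N)$; in particular $X$ is bounded and exists for all
time. The first row of $-B$ is $e_1^*X-X_{11}e_1^*$, and $XU=UD$. Hence
$\dot U_{1j}=(\lambda_j-X_{11})U_{1j}$. It follows that $|U_{1j}(t)|^2$ equals
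$w_j\E^{2\lambda_jt}$ times a factor independent of $j$. These numbers sum to one, so
$|U_{1j}|^2=p_j$. Finally, $X_{11}=\sum_jp_j\lambda_j$ and
$E=(X^2)_{11}-X_{11}^2=\sum_jp_j\lambda_j^2-X_{11}^2$.
\end{proof}

Assume $w_N>0$, and put
\[
d_j=\lambda_N-\lambda_j,\qquad \nu_j=w_j/w_N,\qquad M(t)=\sum_{j<N}p_j(t)\,d_j^2 .
\]
Then $d_j\ge g$ for $j<N$, and $\sum_j\nu_j=1/w_N$. For $t\ge0$ we have
\begin{equation}\label{e:p}
p_j=p_N\nu_j\E^{-2d_jt},\qquad p_N\ge w_N,
\end{equation}
where the inequality follows by summing the identity over $j$. The two usual formulas
for a variance give
\[
E=\sum_{i<j}p_ip_j(d_i-d_j)^2=M-\Big(\sum_jp_jd_j\Big)^2 .
\]
Keep only the terms with $j=N$ in the first formula, and drop the square in the second.
This yields
\begin{equation}\label{e:E}
p_NM\le E\le M\le\sum_{j<N}\nu_jd_j^2\E^{-2d_jt}.
\end{equation}

\subsection{The halting time}

\begin{lemma}\label{l:key}
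Suppose that $0<\epsilon\le g\sqrt{w_N}/3$, and let $A=\sum_{j:\,d_j<2g}\nu_j$. Then
\begin{equation}\label{e:key}
\frac{\nu_{N-1}}2\le\frac{\epsilon^2}{g^2}\,\E^{2gT}\le A .
\end{equation}
Moreover, $0\le\lambda_N-X_{11}(T)\le2\epsilon^2/g$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Define $\tau$ by $Ag^2\E^{-2g\tau}=\epsilon^2$. The sum $A$ includes
$\nu_N=1$, so $\E^{-2g\tau}\le w_N/9<\E^{-2}$. Thus $g\tau>1$, and
$x\mapsto x^2\E^{-2x\tau}$ decreases on $[g,\infty)$. In the last sum of \eqref{e:E} we
may therefore replace $d_j$ by $g$ if $d_j<2g$, and by $2g$ otherwise:
\[
E(\tau)\le(A-1)g^2\E^{-2g\tau}+\frac{4g^2}{w_N}\E^{-4g\tau}
\le\Big(A-1+\frac49\Big)g^2\E^{-2g\tau}\le\epsilon^2 .
\]
Hence $T\le\tau$, which is the upper bound.

\emph{Lower bound.} Evaluate everything at $t=T$, where $E\le\epsilon^2$ by continuity.
By \eqref{e:E},
\begin{equation}\label{e:low}
\epsilon^2\ge p_NM\ge g^2p_N(1-p_N).
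\end{equation}
Since $p_N\ge w_N$, this gives $1-p_N\le\epsilon^2/(g^2w_N)\le1/9$. Now insert
$1-p_N\ge p_{N-1}=p_N\nu_{N-1}\E^{-2gT}$ into \eqref{e:low}:
\[
\epsilon^2\ge g^2p_N^2\,\nu_{N-1}\E^{-2gT}\ge\tfrac12\, g^2\nu_{N-1}\E^{-2gT}.
\]

\emph{The error.} Still at $t=T$, we have
$0\le\lambda_N-X_{11}=\sum_{j<N}p_jd_j\le M/g\le\epsilon^2/(gp_N)\le2\epsilon^2/g$.
\end{proof}

\begin{remark}
The hypothesis is sharp up to the factor $3$. If $N=2$ then $E(0)=g^2w_N(1-w_N)$, so for
$\epsilon\ge g\sqrt{w_N}$ the algorithm halts at time zero. When $w_N$ is small it then
approximates the wrong eigenvalue.
\end{remark}

\section{Adding randomness}\label{s:prob}

Now let $H$ be drawn from a WE or an IE. By Theorems~\ref{t:val} and \ref{t:vec},
$N^{2/3}g$ and $Nw_{N-k}$ have limit laws on $(0,\infty)$. So for each fixed $k\ge0$
\begin{equation}\label{e:tight}
\log(N^{2/3}g)=\OP(1),\qquad\log(Nw_{N-k})=\OP(1),\qquad\log\nu_{N-k}=\OP(1).
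\end{equation}

\begin{lemma}\label{l:A}
$A=\OP(1)$.
\end{lemma}

\begin{proof}
Fix $k\ge2$. If $d_{N-k}>2g$, then $A\le\nu_N+\dots+\nu_{N-k+1}$, and this sum is
$\OP(1)$ by \eqref{e:tight}. Therefore
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\Prob(A>K)
\le\limsup_{N\to\infty}\Prob(d_{N-k}\le2g)
\le\Prob\big(\Lambda_{k+1}-\Lambda_1\le2(\Lambda_2-\Lambda_1)\big),
\]
where the last step applies Theorem~\ref{t:val} to a closed set. The right side tends to
zero as $k\to\infty$, because $\Lambda_k\to\infty$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:tight}, $\epsilon/(g\sqrt{w_N})=\OP(N^{7/6}\epsilon)$. So Lemma~\ref{l:key}
applies with probability tending to one. Taking logarithms in \eqref{e:key} gives
\begin{equation}\label{e:log}
\tfrac12\log(\nu_{N-1}/2)\le gT-L-\log(N^{2/3}g)\le\tfrac12\log A .
\end{equation}
By \eqref{e:tight} and Lemma~\ref{l:A}, $gT=L+\OP(1)$. As $L\to\infty$, it follows that
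$gT/L\to1$ in probability. Since
\begin{equation}\label{e:slutsky}
\frac{T}{\kappa N^{2/3}L}=\frac{gT}{L}\cdot\frac1{\kappa N^{2/3}g},
\end{equation}
Slutsky's theorem, \eqref{e:F} and the continuity of $\Fgap$ give \eqref{e:law} for
every $t\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:err}]
We have $N^{2/3}\epsilon\to0$, and $\Lambda_2-\Lambda_1$ and $\Lambda_1$ are almost
surely nonzero. So $g/\epsilon$ and $|b-\lambda_N|/\epsilon$ tend to infinity in
probability. By Lemma~\ref{l:key}, $\epsilon^{-1}|\lambda_N-X_{11}(T)|\le2\epsilon/g$
with probability tending to one. This is the first limit, and the triangle inequality
gives the other two.
\end{proof}

\section{Enlarging the scaling region}\label{s:larger}

So far we have used nothing about the spectrum below $\lambda_N-2g$ except that its total
weight is at most one. To prove Theorem~\ref{t:larger} we discount each eigenvalue by
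its distance from the top.

\begin{lemma}\label{l:key2}
Let $g,w_N>0$ and $S=1+\sum_{j<N}\nu_jg^2/d_j^2$. If $0<\epsilon\le g/(9\sqrt S)$, then
\eqref{e:key} holds with $S$ in place of $A$.
\end{lemma}

\begin{proof}
Define $\tau$ by $Sg^2\E^{-2g\tau}=\epsilon^2$. Then $\E^{2g\tau}\ge81>\E^4$, so
$x\mapsto x^4\E^{-2x\tau}$ decreases on $[g,\infty)$. By \eqref{e:E},
\[
E(\tau)\le g^4\E^{-2g\tau}\sum_{j<N}\nu_jd_j^{-2}\le\epsilon^2,
\]
so $T\le\tau$. At $t=T$, the Cauchy--Schwarz inequality, \eqref{e:p} and \eqref{e:E} give
\[
(1-p_N)^2\le M\sum_{j<N}p_jd_j^{-2}\le\frac{Mp_NS}{g^2}\le\frac{\epsilon^2S}{g^2}
\le\frac1{81}.
\]
Thus $1-p_N\le1/9$, and the lower bound follows from \eqref{e:low} as before.
\end{proof}

To bound $S$ we need two more published facts. Let $\gamma_j$ be the smallest $x$ at
which the limiting spectral distribution function equals $j/N$. Then $\gamma_N=b$. The
limiting density is at most a constant times $\sqrt{b-x}$, so
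$b-\gamma_{N-k}\ge c(k/N)^{2/3}$ for some $c>0$. For every fixed $s>0$, with probability
tending to one,
\begin{equation}\label{e:rig}
\max_j|\lambda_j-\gamma_j|\le N^{-2/3+s},\qquad\max_jw_j\le N^{-1+s}.
\end{equation}
The first bound is rigidity: see \cite[Theorem 2.2]{EYY} for WEs and
\cite[Theorem 2.4]{BEY} for IEs. The second is delocalization. For WEs it is the standard
consequence of \cite[Theorem 2.1]{EYY} recorded in \cite[Section 1]{BY}. For IEs it
follows from the Gaussian representation of $w_j$ in Section~\ref{s:rmt} and a union
bound.

\begin{proof}[Proof of Theorem~\ref{t:larger}]
Suppose that \eqref{e:rig} holds and $N$ is large. For $N^{2s}\le k<N$,
\[
N^{2/3}d_{N-k}\ge ck^{2/3}-2N^s\ge\tfrac c2\,k^{2/3}.
\]
For $1\le k<N^{2s}$ use $d_{N-k}\ge g$. Then
\[
S\le1+\frac{N^s}{Nw_N}\Big(N^{2s}+\frac{4(N^{2/3}g)^2}{c^2}\sum_{k\ge1}k^{-4/3}\Big).
\]
By \eqref{e:tight}, $S=\OP(N^{3s})$ for every $s>0$. Hence $\epsilon\sqrt S/g\to0$ and
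$\log S/\log N\to0$ in probability. By Lemma~\ref{l:key2}, \eqref{e:log} holds with $S$
in place of $A$, with probability tending to one. Since $L\ge\sigma\log N$, we again get
$gT/L\to1$ in probability, and \eqref{e:slutsky} finishes the proof.
\end{proof}

\appendix
\section{The ensembles}\label{s:ens}

\begin{definition}[WE]
A generalized Wigner ensemble is a sequence of real symmetric or complex Hermitian
$N\times N$ random matrices whose entries $H_{ij}$, $i\le j$, are independent and
centered. With $\sigma_{ij}^2=\mathbb E|H_{ij}|^2$, we require constants $C_1,C_2,v>0$,
independent of $N,i,j$, such that
\[
\sum_i\sigma_{ij}^2=1,\qquad C_1\le N\sigma_{ij}^2\le C_2,\qquad
\Prob(|H_{ij}|>x\sigma_{ij})\le v^{-1}\E^{-x^v}\quad(x>0).
\]
In the complex case, the covariance matrix of
$(\operatorname{Re}H_{ij},\operatorname{Im}H_{ij})$ must also have both eigenvalues at
least $C_1/N$ for $i<j$.
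\end{definition}

\begin{definition}[IE]
An invariant ensemble has density proportional to
$\exp(-\frac{\beta N}2\operatorname{tr}V(H))$ with respect to Lebesgue measure on the
real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrices. The potential
$V\in C^4(\mathbb R)$ satisfies $\inf V''>0$, and so grows at least quadratically.
\end{definition}

\begin{thebibliography}{99}

\bibitem{BEY}
P.~Bourgade, L.~Erd\H{o}s and H.-T.~Yau.
Edge universality of beta ensembles.
\emph{Commun. Math. Phys.} 332 (2014), 261--353. arXiv:1306.5728.

\bibitem{BY}
P.~Bourgade and H.-T.~Yau.
The eigenvector moment flow and local quantum unique ergodicity.
\emph{Commun. Math. Phys.} 350 (2017), 231--278. arXiv:1312.1301.

\bibitem{DDTT}
P.~Deift, G.~Dubach, C.~Tomei and T.~Trogdon.
\emph{The Toda Lattice and Universality for the Computation of the Eigenvalues of a
Random Matrix}. Cambridge University Press, 2025.

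\bibitem{DMOT}
P.~Deift, G.~Menon, S.~Olver and T.~Trogdon.
Universality in numerical computations with random data.
\emph{Proc. Natl. Acad. Sci. USA} 111 (2014), 14973--14978.

\bibitem{DT}
P.~Deift and T.~Trogdon.
Universality for the Toda algorithm to compute the largest eigenvalue of a random matrix.
\emph{Commun. Pure Appl. Math.} 71 (2018), 505--536. arXiv:1604.07384.

\bibitem{DT2}
P.~Deift and T.~Trogdon.
Universality for eigenvalue algorithms on sample covariance matrices.
\emph{SIAM J. Numer. Anal.} 55 (2017), 2835--2862. arXiv:1701.01896.

\bibitem{EYY}
L.~Erd\H{o}s, H.-T.~Yau and J.~Yin.
Rigidity of eigenvalues of generalized Wigner matrices.
\emph{Adv. Math.} 229 (2012), 1435--1515. arXiv:1007.4652.

\bibitem{Kostlan}
E.~Kostlan.
Complexity theory of numerical linear algebra.
\emph{J. Comput. Appl. Math.} 22 (1988), 219--230.

\bibitem{KW}
J.~Kuczy\'nski and H.~Wo\'zniakowski.
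Estimating the largest eigenvalue by the power and Lanczos algorithms with a random start.
\emph{SIAM J. Matrix Anal. Appl.} 13 (1992), 1094--1122.

\bibitem{Moser}
J.~Moser.
Finitely many mass points on the line under the influence of an exponential
potential---an integrable system.
In \emph{Dynamical Systems, Theory and Applications}, Lecture Notes in Physics 38,
Springer, 1975, 467--497.

\bibitem{PDM}
C.~W.~Pfrang, P.~Deift and G.~Menon.
How long does it take to compute the eigenvalues of a random symmetric matrix?
\emph{MSRI Publ.} 65 (2014), 411--442. arXiv:1203.4635.

\bibitem{Sosh}
A.~Soshnikov.
Universality at the edge of the spectrum in Wigner random matrices.
\emph{Commun. Math. Phys.} 207 (1999), 697--733. arXiv:math-ph/9907013.

\end{thebibliography}
\end{document}
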